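\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BLO}{\mathrm{BLO}}
\newcommand{\LOSC}{\mathrm{LOSC}}
\newcommand{\INF}{\mathrm{INF}}
\newcommand{\MM}{\mathcal M}
\newcommand{\MG}{\mathcal M_{\mathscr G}}
\newcommand{\ZA}{\mathscr A}
\newcommand{\ZB}{\mathscr B}
\newcommand{\ZK}{\mathcal K}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZI}{\mathbf 1}

\title[Lower oscillation of maximal operators]
{Lower oscillation of maximal operators:\\ a proof by truncation}
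\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Karagulyan's inequality, which bounds the local
lower oscillation of a maximal kernel-operator on a space with a doubling
ball-basis by a local sharp function. The function is truncated at the
supremum of its averages over the balls containing a given ball. After
that, one kernel estimate and Vitali's covering argument suffice. As
supplements, we obtain the $\BMO\to\BLO$ bound without regularity of the
basis, and we show that the logarithmic condition on the kernels cannot be
replaced by integrability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maximal functions on $\BMO$}
A function belongs to the space $\BMO(\ZR^d)$ of John and Nirenberg
\cite{JN} if its mean deviation from its average over a ball is bounded,
uniformly over all balls. Measuring the deviation from the essential
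infimum instead gives the smaller class $\BLO(\ZR^d)$ of Coifman and
Rochberg \cite{CR}. Bennett, DeVore and Sharpley \cite{BDS} showed that
the Hardy--Littlewood maximal function of a $\BMO$ function is either
identically infinite or in $\BMO$. Bennett \cite{Ben} showed that in the
second case it lies in $\BLO$. For other proofs and extensions see
\cite{CF,Ler,Ou,YYZ,OSV,DGY}.

Karagulyan \cite{Kar} proved a local form of Bennett's theorem for a wide
class of operators on abstract measure spaces. The model example is
\begin{equation}\label{conv}
 \MM_\phi f(x)=\sup_{r>0}\int_{\ZR^d}|f(x-ry)|\,\phi(y)\,dy,
\end{equation}
where $\phi\ge0$ is bounded, radially decreasing, and integrable against
$\log(2+|y|)$. These operators are dominated by a multiple of the
Hardy--Littlewood operator, but pointwise domination does not by itself
control oscillation. We show that it can be used after a suitable
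truncation of the function, and this gives a simpler proof of the main
theorem of \cite{Kar}.

\subsection{Ball-bases and kernels}
The setting is that of \cite{Kar19,Kar}.

\begin{definition}
A family $\ZB$ of measurable subsets of a measure space $(X,\mu)$, whose
members are called balls, is a \emph{ball-basis} if:
\begin{enumerate}
\item[B1)] each ball has finite positive measure;
\item[B2)] any two points lie in a common ball;
\item[B3)] each measurable set differs from some countable union of balls
by a set of arbitrarily small measure;
\item[B4)] there is a constant $\ZK$ such that each ball $A$ has a
\emph{hull} $A^*\in\ZB$, with $\mu(A^*)\le\ZK\mu(A)$, containing every
ball that meets $A$ and has measure at most $2\mu(A)$.
\end{enumerate}
It is \emph{doubling} if, for some $\eta>2$, each ball $A$ with
$A^*\ne X$ lies in a ball $A'$ with $2\mu(A)\le\mu(A')\le\eta\mu(A)$.
\end{definition}

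We fix a choice of $A^*$ and $A'$. By B4), two intersecting balls lie in
the hull of the one with the larger measure. Together with B2), this shows
that any ball and any point lie in a common ball. Hence
\[
 d(y,A)=\inf\{\mu(D):\ D\in\ZB,\ D\supset A\cup\{y\}\}
\]
satisfies $\mu(A)\le d(y,A)<\infty$.

\begin{definition}
Let $\omega:[1,\infty)\to[0,1]$ be non-increasing, with $\omega(1)=1$. A
\emph{kernel-basis couple} $\mathscr G$ with modulus $\omega$ consists of
measurable functions $\phi_A$, $A\in\ZB$, and families
$\ZB(x)\subset\ZB$, $x\in X$, such that:
\begin{enumerate}
\item[K1)] $\int_X\phi_A=1$;
\item[K2)] for some constants $c_1,c_2>0$ and all $A\in\ZB$, $y\in X$,
\[
 c_1\frac{\ZI_A(y)}{\mu(A)}\le\phi_A(y)
 \le\frac{c_2}{\mu(A)}\,\omega\Big(\frac{d(y,A)}{\mu(A)}\Big);
\]
\item[G1)] all balls of $\ZB(x)$ contain $x$;
\item[G2)] each ball $A\ni x$ lies in some $D\in\ZB(x)$ with
$\mu(D)\le\eta\mu(A)$.
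\end{enumerate}
\end{definition}
Using the same $\eta$ in both definitions is no restriction, since either
constant may be increased.

\subsection{Notations}
For $f\in L_{loc}(X)$, that is, for $f$ integrable over each ball, put
\begin{gather*}
 f_A=\frac1{\mu(A)}\int_Af,\qquad
 \langle f\rangle_A=\frac1{\mu(A)}\int_A|f|,\qquad
 \langle f\rangle_{\phi_A}=\int_X|f|\phi_A,\\
 \langle f\rangle_{\#,A}=\langle f-f_A\rangle_A,\qquad
 \langle f\rangle^*_B=\sup_{A\supset B}\langle f\rangle_A,\qquad
 \langle f\rangle^*_{\#,B}=\sup_{A\supset B}\langle f\rangle_{\#,A},\\
 \MM f(x)=\sup_{A\ni x}\langle f\rangle_A,\qquad
 \MG f(x)=\sup_{A\in\ZB(x)}\langle f\rangle_{\phi_A}.
\end{gather*}
The letters $A,B,D$ always denote balls.

Let $\INF_B(u)$ be the essential infimum over $B$ of a function $u\ge0$.
For $0<\alpha<1$, the \emph{lower oscillation} $\LOSC_{B,\alpha}(u)$ is the
infimum of those $t>0$ for which
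\[
 u\le\INF_B(u)+t\quad\text{on a measurable set }F\subset B
 \text{ with }\mu(F)>\alpha\mu(B).
\]
This is the interval form of the definition in \cite{Kar}, and it does not
require $u$ to be measurable. To pass to the other form given there, use
the set $\{x\in B:u(x)\le\INF_B(u)+t\}$, on which $u$ has essential
infimum $\INF_B(u)$ and oscillation at most $t$.

A constant is \emph{admissible} if it depends only on $\ZK$, $\eta$ and
$c_2$. We write $C$ for such constants and $a\lesssim b$ for $a\le Cb$.
Logarithms are to base $2$.

\subsection{Main results}
Our purpose is to prove the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Kar}}]\label{T}
Let $\ZB$ be a doubling ball-basis and $\mathscr G$ a kernel-basis couple
whose modulus satisfies
\begin{equation}\label{I}
 I(\omega)=1+\int_1^\infty\omega(t)\log(1+t)\,dt<\infty.
\end{equation}
Suppose that $f\in L_{loc}(X)$ and $\MM f\not\equiv\infty$. Then
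\begin{equation}\label{main}
 \LOSC_{B,\alpha}(\MG f)\lesssim
 \frac{I(\omega)}{1-\alpha}\,\langle f\rangle^*_{\#,B}
\end{equation}
for all $0<\alpha<1$ and all balls $B$ with
$\langle f\rangle^*_{\#,B}<\infty$.
\end{theorem}

The idea is as follows. For $f\ge0$ put $L=\langle f\rangle_B^*$ and
$g=(f-L)^+$. Then
\begin{equation}\label{key}
 L-CI(\omega)\langle f\rangle^*_{\#,B}\ \le\ \MG f(x)\ \le\
 L+CI(\omega)\,\MM g(x),\qquad x\in B.
\end{equation}
By the choice of $L$, the \emph{averages} of $g$ over balls containing $B$
are bounded by the \emph{oscillations} of $f$ over those balls. So the
weak type estimate for $\MM g$ gives \eqref{main}. The full proof is in
Sections \ref{S2} and \ref{S3} and quotes no outside result.

\begin{remark}
The proof in \cite{Kar} cuts the function off in space. It then compares
the values of $\MG f$ at two points, choosing a nearly extremal ball and
treating large and small balls separately. It rests on an exhaustion lemma,
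the weak type theorem and six further lemmas. These include a comparison
between the kernels of two different balls and the almost everywhere
finiteness of $\MM f$. A similar scheme is used for ordinary oscillations
in \cite{Kar25}. With \eqref{key} we need no spatial cut-off, no extremal
ball, no comparison of two points or two kernels, and no finiteness lemma.

Truncation also makes the constant in
$\MG g\lesssim I(\omega)\MM g$ harmless, because it does not multiply $L$.
This matters: the arXiv text of \cite{Kar} uses $\MG f\le\MM f$, with
constant one, when choosing the extremal ball, and for general kernels that
inequality can fail (Section \ref{Sone}).
\end{remark}

\begin{remark}
The separate ingredients are known. Lemma \ref{L1} uses the standard
majorization of a kernel by averages and the telescoping of means, as do
\cite[Lemmas 4.3, 4.4]{Kar}. Lemma \ref{L2} is Vitali's argument; compare
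\cite[Theorem 4.1]{Kar19} and \cite[Lemma 3.3]{Kar}. Truncating in height
before applying a weak type inequality goes back to Wiener \cite{Wie}. The
level $L$ is the ``external maximal function'' of Nazarov and Treil
\cite{NT}. Os\c{e}kowski, Slavin and Vasyunin \cite{OSV} use it as a
Bellman variable for the $\BMO\to\BLO$ problem on trees, where it equals
$\INF_B(\MM f)$. Our contribution is to combine these devices into
\eqref{key} for general kernels.
\end{remark}

The last two sections are supplements, and Theorem \ref{T} does not depend
on them. Since $\MG f$ need not be measurable, we follow \cite{Kar} in
using the outer measure $\mu^*$, and set
$\|f\|_{\BMO}=\sup_B\langle f\rangle_{\#,B}$ and
\[
 \|u\|_{\BLO}=\sup_B\frac1{\mu(B)}\int_0^\infty
 \mu^*\{x\in B:\ u(x)>\INF_B(u)+t\}\,dt.
\]

\begin{corollary}\label{C}
Under the hypotheses of Theorem \ref{T}, if $f\in\BMO(X)$, then
\[
 \|\MG f\|_{\BLO}\lesssim I(\omega)\|f\|_{\BMO}.
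\]
\end{corollary}

\begin{remark}
In \cite{Kar} this bound is deduced from a John--Str\"omberg type theorem,
which needs B3) and an additional regularity condition on $\ZB$. Our
proofs of Theorem \ref{T} and Corollary \ref{C} use neither. From the
lower bound in K2) they use only $\phi_A\ge0$.
\end{remark}

\begin{remark}
It is asked in \cite[Remark 1.2]{Kar} whether \eqref{I} can be weakened to
$\int_1^\infty\omega<\infty$. Proposition \ref{P} shows that it cannot,
even for the operators \eqref{conv}.
\end{remark}

\section{Preliminary properties of kernels and balls}\label{S2}

For any constant $c$ and any balls $A\subset D$, the triangle inequality
gives
\begin{gather}
 \langle g\rangle_{\#,A}\le2\langle g-c\rangle_A,\label{e1}\\
 |g_A-g_D|\le\langle g-g_D\rangle_A
 \le\frac{\mu(D)}{\mu(A)}\,\langle g\rangle_{\#,D}.\label{e2}
\end{gather}
By \eqref{e1}, applying a $1$-Lipschitz function to $g$ at most doubles
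$\langle g\rangle_{\#,A}$.

\begin{lemma}\label{L1}
Let $\ZB$ be doubling. For every $g\in L_{loc}(X)$ and every ball $A$,
\begin{equation}\label{ker}
 \langle g\rangle_{\phi_A}\lesssim
 I(\omega)\big(|g_A|+\langle g\rangle^*_{\#,A}\big).
\end{equation}
In particular, $\MG g\lesssim I(\omega)\MM g$ everywhere.
\end{lemma}

\begin{proof}
Let $A_0=A$. Put $A_{k+1}=A_k'$ if $A_k^*\ne X$ and
$\mu(A_k)<2^{k+1}\mu(A)$, and $A_{k+1}=A_k$ otherwise. By induction,
$\mu(A_k)\le\eta2^k\mu(A)$, and either $\mu(A_k)\ge2^k\mu(A)$ or
$A_k^*=X$. In both cases $A_k^*$ contains every point $y$ with
$2^k\le d(y,A)/\mu(A)<2^{k+1}$, by B4). So K2) gives
\[
 \phi_A\le\frac{c_2}{\mu(A)}\sum_{k\ge0}\omega(2^k)\ZI_{A_k^*}
 \lesssim\sum_{k\ge0}2^k\omega(2^k)\frac{\ZI_{A_k^*}}{\mu(A_k^*)}.
\]
Applying \eqref{e2} along $A_0\subset\dots\subset A_k\subset A_k^*$, we
get
\[
 \langle g\rangle_{A_k^*}\le|g_{A_k^*}|+\langle g\rangle_{\#,A_k^*}
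 \le|g_A|+(k\eta+\ZK+1)\langle g\rangle^*_{\#,A}.
\]
These two bounds imply \eqref{ker}. Indeed, $k+1\le\log(4t)\le2\log(1+t)$
for $t\ge2^{k-1}$, and therefore
\[
 \sum_{k\ge0}(k+1)2^k\omega(2^k)
 \le1+4\sum_{k\ge1}\int_{2^{k-1}}^{2^k}\omega(t)\log(1+t)\,dt
 \le4I(\omega).
\]
The last assertion follows from G1), since \eqref{e1} with $c=0$ gives
$|g_A|+\langle g\rangle^*_{\#,A}\le3\MM g(x)$ for $x\in A$.
\end{proof}

\begin{lemma}\label{L2}
Let $g\in L_{loc}(X)$, $B\in\ZB$ and $\lambda>\ZK\langle g\rangle_B^*$.
Let $\ZA$ be a family of balls $A$ that meet $B$ and satisfy
$\langle g\rangle_A>\lambda$. Then there are at most countably many balls
$A_j\in\ZA$ such that
\[
 \bigcup_{A\in\ZA}A\subset\bigcup_jA_j^*,\qquad
 \sum_j\mu(A_j^*)\le\frac{\ZK^2\langle g\rangle_B^*}{\lambda}\,\mu(B).
\]
\end{lemma}

\begin{proof}
Each $A\in\ZA$ has $\mu(A)\le\mu(B)$, since otherwise $A^*\supset B$ and
$\langle g\rangle_A\le\ZK\langle g\rangle_{A^*}<\lambda$. Thus
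$A\subset B^*$. As long as possible, choose $A_j$ among the balls of $\ZA$
disjoint from $A_1,\dots,A_{j-1}$, with measure more than half the
supremum of their measures. By disjointness,
\[
 \sum_j\mu(A_j^*)\le\ZK\sum_j\mu(A_j)\le\frac{\ZK}{\lambda}\int_{B^*}|g|
 \le\frac{\ZK^2\langle g\rangle_B^*}{\lambda}\,\mu(B).
\]
So either the process stops or $\mu(A_j)\to0$, and in both cases each
$A\in\ZA$ meets some $A_j$. For the first such $j$ we have
$\mu(A)\le2\mu(A_j)$, whence $A\subset A_j^*$.
\end{proof}

\section{Proof of Theorem \ref{T}}\label{S3}

Replacing $f$ by $|f|$ preserves both maximal functions and at most
doubles $\langle f\rangle^*_{\#,B}$. So let $f\ge0$, and put
\[
 S=\langle f\rangle^*_{\#,B},\qquad L=\sup_{A\supset B}f_A,\qquad
 g=(f-L)^+.
\]
To see that $L<\infty$, take $x_0$ with $\MM f(x_0)<\infty$ and a ball
$B_0\supset B\cup\{x_0\}$. For $A\supset B$, either $B_0\subset A^*$, and
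then $f_A\le\ZK\MM f(x_0)$, or $A\subset B_0^*$, and then
$f_A\le\mu(B)^{-1}\int_{B_0^*}f$.

We now prove \eqref{key}. Since $f\le L+g$, condition K1) and Lemma
\ref{L1} give
\begin{equation}\label{up}
 \MG f\le L+\MG g\le L+CI(\omega)\MM g.
\end{equation}
Next, let $x\in B$ and $A\supset B$. By G2) there is $D\in\ZB(x)$ with
$D\supset A$ and $\mu(D)\le\eta\mu(A)$. Using K1), then \eqref{e2} and
Lemma \ref{L1} for the function $f-f_D$, we obtain
\[
 \MG f(x)\ge\langle f\rangle_{\phi_D}
 \ge f_D-\langle f-f_D\rangle_{\phi_D}
 \ge f_A-\eta S-CI(\omega)S.
\]
Since $I(\omega)\ge1$, taking the supremum over $A$ yields
\begin{equation}\label{low}
 \MG f\ge L-CI(\omega)S\quad\text{everywhere on }B.
\end{equation}

For each $A\supset B$ we have $f_A\le L$, and so $g\le|f-f_A|$. Therefore
\begin{equation}\label{trunc}
 \langle g\rangle_B^*\le S.
\end{equation}
Take any $\lambda>\ZK^2S/(1-\alpha)$ and apply Lemma \ref{L2} to all the
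balls $A$ that meet $B$ and satisfy $\langle g\rangle_A>\lambda$. The
measurable set $F=B\setminus\bigcup_jA_j^*$ has $\mu(F)>\alpha\mu(B)$, and
$\MM g\le\lambda$ on $F$. By \eqref{up} and \eqref{low},
\[
 \MG f\le L+CI(\omega)\lambda\le\INF_B(\MG f)+CI(\omega)(S+\lambda)
 \quad\text{on }F.
\]
Letting $\lambda$ decrease to $\ZK^2S/(1-\alpha)$ proves \eqref{main}.
\qed

\section{Proof of Corollary \ref{C}}\label{S4}

By \eqref{key}, only the standard maximal function remains to be
estimated. We iterate the truncation in the manner of John and Nirenberg
\cite{JN}.

\begin{lemma}\label{L3}
Let $\ZB$ be doubling, $h\ge0$, $\MM h\not\equiv\infty$ and
$\|h\|_{\BMO}<\sigma<\infty$. Put $\lambda=2\eta\ZK^3\sigma$. Then for
every ball $B$ and $n=0,1,2,\dots$,
\[
 \mu^*\{x\in B:\ \MM h(x)>\langle h\rangle_B^*+n\lambda\}\le2^{-n}\mu(B).
\]
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Assume the bound for some $n$ and all balls,
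and fix $B$. As in Section \ref{S3}, $L=\langle h\rangle_B^*$ is finite
and $g=(h-L)^+$ satisfies $\langle g\rangle_B^*\le\sigma$. Let $\ZA$ be
the family of all balls $A$ meeting $B$ with $\langle g\rangle_A>\lambda$.
Call $A\in\ZA$ \emph{terminal} if it lies in no ball of $\ZA$ of measure
at least $2\mu(A)$. By the proof of Lemma \ref{L2}, the balls of $\ZA$
have measure at most $\mu(B)$, so each of them lies in a terminal one.

Apply Lemma \ref{L2} to the terminal balls. Put $D_j=(A_j^*)'$ if
$A_j^{**}\ne X$, and $D_j=A_j^{**}=X$ otherwise. The balls $D_j$ cover
$\{x\in B:\MM g(x)>\lambda\}$, and
\[
 \sum_j\mu(D_j)\le\eta\ZK\sum_j\mu(A_j^*)\le\tfrac12\mu(B).
\]
Every ball $D\supset D_j$ has $\langle g\rangle_D\le\lambda$. In the first
case this is because $A_j$ is terminal, and in the second because
$D\supset B$. Hence $\langle h\rangle^*_{D_j}\le L+\lambda$.

If $x\in B$ and $\MM h(x)>L+(n+1)\lambda$, then $\MM g(x)>\lambda$. So $x$
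lies in some $D_j$, and $\MM h(x)>\langle h\rangle^*_{D_j}+n\lambda$. By
the induction hypothesis, the set of such points has outer measure at most
$2^{-n}\sum_j\mu(D_j)\le2^{-n-1}\mu(B)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We may assume $f\ge0$. Fix $B$, let $g$ be as in Section \ref{S3}, and
take $\sigma>2\|f\|_{\BMO}$. Then $\|g\|_{\BMO}<\sigma$, $\MM g\le\MM f$,
and $\langle g\rangle_B^*\le\sigma$ by \eqref{trunc}. Lemma \ref{L3} with
$h=g$, together with \eqref{key}, gives
\[
 \mu^*\{x\in B:\ \MG f(x)>\INF_B(\MG f)+CI(\omega)(n+1)\sigma\}
 \le2^{-n}\mu(B)
\]
for all $n\ge0$. Summing over $n$, we get
$\|\MG f\|_{\BLO}\lesssim I(\omega)\sigma$. Now let $\sigma$ decrease to
$2\|f\|_{\BMO}$.
\end{proof}

\section{Examples}\label{S5}

In this section $\ZB$ consists of the open Euclidean balls, $\mu$ is
Lebesgue measure, and $\ZB(x)$ is the family of balls centered at $x$.

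\subsection{Necessity of the logarithm}

\begin{proposition}\label{P}
Let $\phi\ge0$ on $\ZR^d$ satisfy $\int\phi=1$ and
$\int\phi(y)\log(2+|y|)\,dy=\infty$, and let $B$ be the unit ball. There
are compactly supported continuous functions $f_N$ with
$\sup_N\|f_N\|_{\BMO}<\infty$ such that
\[
 \|\MM_\phi f_N\|_{\BLO}\to\infty\quad\text{and}\quad
 \LOSC_{B,\alpha}(\MM_\phi f_N)\to\infty\quad(0<\alpha<1).
\]
\end{proposition}

\begin{proof}
Put $h_N(x)=\min\{N,|\log|x||\}$ and $f_N=N-h_N$. Each $f_N$ is
non-negative, continuous and compactly supported. It is a $1$-Lipschitz
function of $\log|x|$, which belongs to $\BMO(\ZR^d)$ \cite{JN}, so the
$\BMO$ norms are bounded. The function $\MM_\phi f_N$ is continuous,
because $f_N$ is uniformly continuous. Letting $r\to0$ in \eqref{conv}
gives
\[
 \MM_\phi f_N(x)\ge f_N(x)\ge N-|\log|x||.
\]

For $r>0$ and $y,z\ne0$, the triangle inequality gives
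\[
 h_N(ry)+h_N(rz)\ge\min\{N,|\log(|y|/|z|)|\}.
\]
Integrating against $\phi(y)\phi(z)$, we find that
$\MM_\phi f_N(0)\le N-\gamma_N$, where
\[
 \gamma_N=\frac12\iint\min\{N,|\log(|y|/|z|)|\}\,\phi(y)\phi(z)\,dy\,dz.
\]
By hypothesis, $\int|\log(|y|/|z|)|\,\phi(y)\,dy=\infty$ for each
$z\ne0$. So $\gamma_N\to\infty$ by monotone convergence. By continuity,
$\INF_B(\MM_\phi f_N)\le N-\gamma_N$, and therefore
\[
 \MM_\phi f_N(x)-\INF_B(\MM_\phi f_N)\ge\gamma_N-|\log|x||.
\]
Averaging over $B$ gives the first limit. The second follows because any
$F\subset B$ with $|F|>\alpha|B|$ contains a point with
$\alpha^{1/d}\le|x|<1$.
\end{proof}

Now let $\omega$ be any integrable modulus with $I(\omega)=\infty$. On
$\ZR$ take $\phi(s)=c\,\omega(\max\{1,|s|\})$, with $c$ chosen so that
$\int\phi=1$. For $A=(x-r,x+r)$ put $\phi_A(y)=r^{-1}\phi((x-y)/r)$. Since
$d(y,A)/|A|\le\max\{1,|x-y|/r\}$, this defines a kernel-basis couple with
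modulus $\omega$, and $\MG=\MM_\phi$. By Proposition \ref{P}, neither
Theorem \ref{T} nor Corollary \ref{C} holds for this couple with a finite
constant in place of $I(\omega)$.

\subsection{Domination with constant one}\label{Sone}
For an interval $A\subset\ZR$ with rightmost quarter $Q$, let
$\phi_A=\frac12\big(\ZI_A/|A|+\ZI_Q/|Q|\big)$. These kernels satisfy K1)
and K2) with any modulus. For $f=\ZI_{(1/2,1)}$, the interval $A=(-1,1)$
gives $\MG f(0)\ge5/8$, whereas $\MM f(0)=1/2$. So the last assertion of
Lemma \ref{L1} cannot be improved to $\MG g\le\MM g$.

\end{document}
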